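\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\N{{\cal N}}
\def\P{{\cal P}}
\def\Y{\mathbf{Y}}
\def\K{\mathbb{K}}
\def\qq{q^{-1}}
\def\ot{\otimes}
\def\ov{\overline}
\def\si{\sigma}
\def\eps{\varepsilon}
\def\Tr{{\rm Tr}}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\Proof{\noindent{\bf Proof. }}
\def\QED{\hfill\rule{6.5pt}{6.5pt}\medskip}

\begin{document}

\title{Determinants in braided Yangians:\\ a short proof of centrality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Gurevich and Saponov that the quantum determinant is central in the
braided Yangian of any skew-invertible even Hecke or involutive symmetry. The proof reduces to one telescoping
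sum and covers the trigonometric and rational cases at once. It needs no fusion procedure, no Yang-Baxter
equation with parameters, and no property of the $R$-trace other than linearity. The criterion for centrality in the
Yangians of RTT type and the Cayley-Hamilton-Newton identities are also recovered.
\end{abstract}

{\bf AMS Mathematics Subject Classification, 2020:} 17B37, 81R50

\section{Introduction}

A basic fact about Drinfeld's Yangian $\Y(gl(N))$ is that its quantum determinant is central
(see \cite{KS, MNO, Mo}). In \cite{GS1} D.Gurevich and P.Saponov attached Yangian-like algebras to arbitrary
involutive and Hecke symmetries and found out what becomes of this fact. We first recall their setting.

Let $V$ be an $N$-dimensional space over $\K=\mathbb{C}$ or $\mathbb{R}$, and let $R\in{\rm End}(V^{\ot 2})$ satisfy
$$
R_1R_2R_1=R_2R_1R_2,\qquad (qI-R)(\qq I+R)=0 .
$$
Here $R_i$ is the copy of $R$ in the positions $i,i+1$ of a tensor power of $V$. There are two cases: either
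$q\ne0$ is not a root of unity ($R$ is a {\em Hecke symmetry}), or $q=1$ ($R$ is an {\em involutive symmetry}).
The current $R$-matrix $R(u,v)=R-g(u,v)I$ and the shifts $u_k$, $k\in\mathbb{Z}$, of a parameter $u$ are given by
$$
\begin{array}{lll}
\displaystyle g(u,v)=\frac{(q-\qq)u}{u-v},\quad & u_k=q^{-2k}u\quad &\mbox{in the Hecke case},\\[4mm]
\displaystyle g(u,v)=\frac{1}{u-v}, & u_k=u-k &\mbox{in the involutive case}.
\end{array}
$$
For an $N\times N$ matrix $L$ we write $L_k$ for its copy in the position $k$, and we put
$L_{\ov 1}=L_1$, $L_{\ov{k+1}}=R_kL_{\ov k}R_k^{-1}$.

\begin{definition}\rm
The {\em braided Yangian} $\Y(R)$ is generated by the entries of the coefficients of an $N\times N$ matrix series
$L(u)=I+\sum_{k\ge1}L[k]u^{-k}$, with the relations\footnote{Identities of this kind are understood after clearing
denominators. A nonzero element of $\K[u,v]$ annihilates no nonzero formal series in $u^{-1},v^{-1}$, so such
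factors can be cancelled.}
\be
R(u,v)\,L_{\ov 1}(u)L_{\ov 2}(v)=L_{\ov 1}(v)L_{\ov 2}(u)\,R(u,v).
\label{def}
\ee
The {\em Yangian of RTT type} is defined in the same way by a series $T(u)=\sum_{k\ge0}T[k]u^{-k}$,
with $T_k$ in place of $L_{\ov k}$.
\end{definition}

The elementary symmetric polynomials in $\Y(R)$ are $e_0(u)=1$ and
\be
e_k(u)=\Tr_{R(1\dots k)}\big(\P^{(k)}X^{(k)}\big),\qquad
X^{(k)}=L_{\ov 1}(u_0)L_{\ov 2}(u_1)\dots L_{\ov k}(u_{k-1}).
\label{ek}
\ee
In the RTT case one again replaces $L_{\ov k}$ by $T_k$. The skew-symmetrizers $\P^{(k)}$, the $R$-trace
and the bi-rank are recalled in section 2. If $R$ is of bi-rank $(m|0)$, then $e_m(u)$ is called the
{\em determinant}. Our purpose is to give a simpler proof of the main result of \cite{GS1}, which reads as follows.

\begin{theorem}\label{main}
Let $R$ be a skew-invertible Hecke or involutive symmetry of bi-rank $(m|0)$.
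\begin{enumerate}
\item[{\bf 1.}] In the braided Yangian the determinant is central: $e_m(u)L(v)=L(v)e_m(u)$.
\item[{\bf 2.}] In the Yangian of RTT type one has $e_m(u)\,T(v)\,\N=\N\,T(v)\,e_m(u)$, where $\N$ is the
numerical matrix defined by {\rm(\ref{N})}. The determinant is central iff $\N$ is scalar.
\end{enumerate}
\end{theorem}

Let us compare the proofs. Like the classical one, both of them carry $L(v)$ through the product $X^{(m)}$ by a
chain of current $R$-matrices, and the difficulty is to get rid of this chain. In \cite{GS1} this is done by fusion.
The skew-symmetrizers are factorized into current $R$-matrices and permuted with the chain by means of the
Yang-Baxter equation with parameters (see \cite{GSS} for more details of these two steps). The chain is then
evaluated on $\P^{(m)}$, which leaves a product of two overlapping projectors. Two further identities for such
products and the $R$-trace of $\P^{(m)}$ are needed to remove it. For the flip and for the standard Hecke symmetry
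there is a proof through commutation relations for quantum minors \cite{Mo, MTZ}. It also starts from fusion, and
it uses the explicit form of $R$.

We replace all these steps by Lemma \ref{key}. The idea is to write the current $R$-matrix as a combination of
$I$ and $-\qq R^{-1}$ whose coefficients add up to $1$. The chain then telescopes into two terms. One of them is
skew-symmetric in $m+1$ positions and therefore vanishes. The other is exactly the braid that turns
$L_{\ov{m+1}}$ into $L_1$, so nothing is left to remove.

The other ingredients are known, and their proofs are included for completeness. Lemma \ref{shift} goes back to
\cite{IOP}. Lemma \ref{manin} is the usual argument for half-quantum, or Manin, matrices \cite{IO, CFRS}.
Lemma \ref{key} itself has a classical prototype: a chain of Yang $R$-matrices, multiplied by the skew-symmetrizer,
reduces to an expression linear in transpositions (see \cite{Mo}). The sum $S$ in its proof is the familiar coset
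expansion of a skew-symmetrizer, and the normalization is the one customary for stochastic vertex models.

Section 2 contains the notation, and section 3 the proof of claim 1. In section 4 the same computation yields
claim 2. In section 5 we check that the Cayley-Hamilton-Newton (CHN) identities of \cite{GS1} do not require
fusion either.

\section{Symmetries and current $R$-matrices}

All matrices act on rows from the right. We say that a row or a matrix $y$ is {\em fixed} by $Z$ if $yZ=y$. Put
$$
\si_i=-\qq R_i^{-1},\qquad \Sigma_0=I,\qquad \Sigma_j=\si_1\si_2\dots\si_j .
$$
The quadratic relation for $R$ takes the form
\be
(I+q^2\si_i)\,\si_i=I+q^2\si_i ,
\label{hecke}
\ee
and the braid relation gives
\be
\Sigma_j\,\si_i=\si_{i+1}\Sigma_j\quad (i<j),\qquad\quad \Sigma_j\,\si_i=\si_i\,\Sigma_j\quad (i>j+1).
\label{braid}
\ee
The definition of the matrices $L_{\ov k}$ becomes
\be
\Sigma_j\,L_{\ov{j+1}}=L_1\,\Sigma_j .
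\label{bar}
\ee

We call a row of length $N^k$ {\em skew} if it is fixed by $\si_1,\dots,\si_{k-1}$. Let $\Lambda^k$ be the space of
numerical skew rows. The {\em skew-symmetrizer} $\P^{(k)}$ is a polynomial in $\si_1,\dots,\si_{k-1}$ whose
coefficients add up to $1$ and which satisfies $\si_i\P^{(k)}=\P^{(k)}\si_i=\P^{(k)}$ for $i<k$. Thus, it is a
projector whose rows span $\Lambda^k$. The symmetry $R$ is {\em even of bi-rank} $(m|0)$ if $\Lambda^m\ne0$ and
$\Lambda^{m+1}=0$.

The symmetry is {\em skew-invertible} if $\Tr_2R_{12}\Psi_{23}=P_{13}$ for some $\Psi$, where $P$ is the flip.
One then sets $C=\Tr_2\Psi$ and $\Tr_RZ=\Tr(ZC)$. The symbol $\Tr_{R(1\dots k)}$ means this $R$-trace in each of
the listed positions. For a skew-invertible even symmetry the space $\Lambda^m$ is
one-dimensional\footnote{See \cite{G, GPS}. This property is often included in the definition of an even symmetry,
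as in \cite{GS2, IO}.}. So the hypothesis of Theorem \ref{main} gives
\be
\Lambda^m=\K\,\eps\quad\mbox{for a row }\eps\ne0,\qquad\quad \Lambda^{m+1}=0 .
\label{even}
\ee

Now we normalize the current $R$-matrix. Since $R=R^{-1}+(q-\qq)I$, in both cases
$-\qq(u-v)R_i(u,v)=(u-v)\si_i+(v-v_1)I$. Hence $R_i(u,v)$ is a scalar multiple of
\be
\rho_i(u,v)=\frac{(u-v)\,\si_i+(v-v_1)\,I}{u-v_1}.
\label{rho}
\ee
Whatever is fixed by $\si_i$ is fixed by $\rho_i(u,v)$. Also, $\rho_i(u_k,v_k)=\rho_i(u,v)$ for all $k$.

\begin{lemma}\label{shift}
In $V^{\ot (p+1)}$, conjugation by $U=R_1\dots R_p$ sends $\si_i$ to $\si_{i+1}$ for $i<p$ and $L_{\ov k}$ to
$L_{\ov{k+1}}$ for $k\le p$. The matrix $\si_i$ commutes with $L_{\ov k}$ for $k\ne i,i+1$, and
\be
\rho_i(u,v)\,L_{\ov i}(u)L_{\ov{i+1}}(v)=L_{\ov i}(v)L_{\ov{i+1}}(u)\,\rho_i(u,v).
\label{swap}
\ee
\end{lemma}

\Proof We have $UR_iU^{-1}=R_{i+1}$ by the braid relation, and $UL_1U^{-1}=R_1L_1R_1^{-1}=L_{\ov2}$. This gives
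the first claim by induction on $k$. Conjugating (\ref{def}) by $U^{i-1}$, we get (\ref{swap}). Finally, let
$k\ne i,i+1$. By (\ref{braid}) and (\ref{bar}), conjugation by $\Sigma_{k-1}$ sends $L_{\ov k}$ to $L_1$ and $\si_i$
to some $\si_l$ with $l\ge2$, and these two commute. \QED

\section{Determinant in braided Yangians}

\begin{lemma}\label{manin}
If $y\in\Lambda^k$, then the row $yX^{(k)}$ is skew.
\end{lemma}

\Proof Let $i<k$. Since $u_{i-1}-u_i=q^2(u_i-u_{i+1})$, we have
$$
\rho_i(u_{i-1},u_i)=\frac{I+q^2\si_i}{1+q^2}.
$$
Insert this matrix after $y$, which it fixes, and move it to the right of $X^{(k)}$ by Lemma \ref{shift}.
We see that $yX^{(k)}$ has the form $z\,(I+q^2\si_i)$. By (\ref{hecke}) it is fixed by $\si_i$. \QED

Write $X=X^{(m)}$. Skewness is a system of linear equations with numerical coefficients, so Lemma \ref{manin}
and (\ref{even}) give
\be
\eps X=D(u)\,\eps
\label{D}
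\ee
for some series $D(u)\in\Y(R)[[u^{-1}]]$. The rows of $\P^{(m)}$ are multiples of $\eps$, whence
\be
e_m(u)=\kappa\,D(u),\qquad \kappa=\Tr_{R(1\dots m)}\P^{(m)}\in\K .
\label{kappa}
\ee
It is therefore enough to show that $D(u)$ is central.

We now work in $V^{\ot(m+1)}$. Introduce the numerical $N\times N^{m+1}$ matrices of rank $N$
$$
w_0=I\ot\eps,\qquad w_j=w_0\Sigma_j,\quad 0\le j\le m .
$$
As $w_0$ is fixed by $\si_2,\dots,\si_m$, the relations (\ref{braid}) show that
\be
w_j\si_i=w_j\qquad\mbox{for } i\ne j,\ j+1 .
\label{fix}
\ee
Put $\rho_k=\rho_k(u_{k-1},v)=\rho_k(u,v_{1-k})$ and $a_k=u-v_{1-k}$. Then (\ref{rho}) and the definition of the
shifts give
\be
a_{k-1}\,\rho_k=a_k\,\si_k+(a_{k-1}-a_k)I,\qquad\quad a_j-a_{j+1}=q^{2j}(v-v_1).
\label{a}
\ee

\begin{lemma}\label{key}
We have $\ a_0\,w_0\,\rho_1\rho_2\dots\rho_m=a_{m+1}\,w_m$.
\end{lemma}

\Proof By (\ref{fix}) the matrix $w_{k-1}$ is fixed by $\rho_{k+1},\dots,\rho_m$. So (\ref{a}) yields
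$$
a_{k-1}\,w_{k-1}\,\rho_k\dots\rho_m=(a_{k-1}-a_k)\,w_{k-1}+a_k\,w_k\,\rho_{k+1}\dots\rho_m .
$$
Adding these equalities for $k=1,\dots,m$, we obtain
$$
a_0\,w_0\,\rho_1\dots\rho_m=\sum_{j=0}^{m-1}(a_j-a_{j+1})\,w_j+a_mw_m=(v-v_1)\,S+a_{m+1}w_m,
\qquad S=\sum_{j=0}^m q^{2j}w_j .
$$
Let $1\le i\le m$. The terms of $S$ with $j\ne i-1,i$ are fixed by $\si_i$ in view of (\ref{fix}). The other two add up to
$q^{2i-2}w_{i-1}(I+q^2\si_i)$, which is fixed by $\si_i$ in view of (\ref{hecke}). Hence the rows of $S$ lie in
$\Lambda^{m+1}=0$. \QED

\noindent{\bf Proof of Theorem \ref{main}, claim 1.} Put $U=R_1\dots R_m$ and
$$
X'=UXU^{-1}=L_{\ov2}(u_0)\dots L_{\ov{m+1}}(u_{m-1}).
$$
Applying Lemma \ref{shift} for $i=m,\dots,1$ in turn, we move the argument $v$ to the first position:
\be
\rho_1\dots\rho_m\,X\,L_{\ov{m+1}}(v)=L_1(v)\,X'\,\rho_1\dots\rho_m .
\label{train}
\ee
The matrices $w_m$ and $w_0U$ are fixed by $\si_1,\dots,\si_{m-1}$, so each of their rows has the form $\eps\ot z$.
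By (\ref{D}) we get $w_mX=D(u)w_m$ and $w_0X'=D(u)w_0$. Clearly, $w_0L_1(v)=L(v)w_0$.

Multiply (\ref{train}) by $a_0w_0$ on the left, apply Lemma \ref{key} to each side and cancel $a_{m+1}$.
The result is
\be
D(u)\,w_m\,L_{\ov{m+1}}(v)=L(v)\,D(u)\,w_m .
\label{last}
\ee
By (\ref{bar}) we have $w_mL_{\ov{m+1}}(v)=L(v)w_m$. The matrix $w_m$ has rank $N$ and hence a right inverse.
Therefore $D(u)L(v)=L(v)D(u)$. \QED

\begin{remark}\rm
The construction of $D(u)$ and the proof of its centrality use the genericity of $q$ only through
$q^2\ne\pm1$, and they do not use the condition $L[0]=I$. They remain valid over any field for any symmetry
satisfying (\ref{even}), provided $q^2\ne\pm1$ in the Hecke case and the characteristic is not $2$ in the
involutive case.
\end{remark}

\section{Determinant in Yangians of RTT type}

The rows of $w_m$ are linearly independent and have the form $\eps\ot z$. So $w_m=G\,(\eps\ot I)$ for an invertible
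$N\times N$ matrix $G$. Since $\Sigma_m=(-q)^{-m}(R_m\dots R_1)^{-1}$, this can be written as
\be
(\eps\ot I)\,R_m\dots R_1=\N\,(I\ot\eps),\qquad \N=(-q)^{-m}G^{-1}.
\label{N}
\ee
Thus $\N$ is the operator of \cite{G, GS1} that describes the passage of a vector through $\eps$.

Here we need to know that $\kappa\ne0$. The matrix $C$ is invertible, and $C_1C_2$ commutes with $R$
(see \cite{O, GPS}). So $C_1\dots C_m$ acts on the line $\Lambda^m$ by a nonzero number. This number is $\kappa$,
because $\P^{(m)}$ is a projector onto that line.

\medskip

\noindent{\bf Proof of Theorem \ref{main}, claim 2.} Replace $L_{\ov k}$ by $T_k$. The relation (\ref{swap}) and
the commutation of $\si_i$ with $T_k$ for $k\ne i,i+1$ are now obvious. Hence (\ref{D}), (\ref{kappa}) and
(\ref{train}) hold, with $X'=T_2(u_0)\dots T_{m+1}(u_{m-1})$. The equality $w_0X'=D(u)w_0$ is just (\ref{D}) in the
positions $2,\dots,m+1$. So (\ref{last}) holds as well. It now reads $D(u)\,G\,T(v)=T(v)\,D(u)\,G$, that is,
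\be
D(u)\,T(v)\,\N=\N\,T(v)\,D(u).
\label{RTT}
\ee
If $\N$ is scalar, this means that $D(u)$ is central.

For the converse we use the standard representation $T(u)\mapsto t(u)=P\,R(u,1)$. Here $t(u)$ is expanded in $u^{-1}$
and regarded as a matrix in the first copy of $V$, with entries acting in the second copy. The defining relations
for $t(u)$ amount to the Yang-Baxter equation
$$
R_2(u,v)R_1(u,1)R_2(v,1)=R_1(v,1)R_2(u,1)R_1(u,v).
$$
With $\alpha=g(u,v)$, $\beta=g(u,1)$, $\gamma=g(v,1)$, the difference of its two sides is
$\big(\alpha\gamma-\beta(\alpha+\gamma-q+\qq)\big)(R_1-R_2)$, which is zero for both functions $g$.

The matrix $t(u)$ is invertible, since its constant term is $PR^{-1}$. So the image of the left hand side of (\ref{D})
is an $N\times N^{m+1}$ matrix of rank $N$ over $\K(u)$, and the image of $D(u)$ must be invertible. If $D(u)$ is
central, (\ref{RTT}) now shows that $\N\ot I$ commutes with $t(v)=PR-g(v,1)P$. As $g(v,1)$ is not constant,
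$\N\ot I$ commutes with $P$. Thus $\N\ot I=I\ot\N$, and $\N$ is scalar. \QED

Both possibilities occur. For the two-parameter symmetry of bi-rank $(2|0)$
$$
R=\begin{pmatrix} q&0&0&0\\ 0&q-\qq&s&0\\ 0&s^{-1}&0&0\\ 0&0&0&q\end{pmatrix}
$$
one finds $\eps=(0,1,-qs,0)$ and $\N=q\,{\rm diag}(s^{-1},s)$, which is scalar only for $s^2=1$.

\section{CHN identities}

This section is a complement and plays no part in the proof of Theorem \ref{main}. The trace computation below is
that of \cite{IOP, GS1}, arranged as a one-step recursion, with Lemma \ref{manin} taking the place of fusion.
We use the following standard formulae for a skew-invertible symmetry (see \cite{O} and \cite[section 2]{IO}):
\begin{gather}
\Tr_{R(2)}R_1=I,\qquad \Tr_{R(2)}\big(R_1Z_1R_1^{-1}\big)=(\Tr_RZ)\,I,\label{tr}\\
(k+1)_q\,\P^{(k+1)}=\P'\,(q^kI-k_qR_1)\,\P',\qquad \P'=I\ot\P^{(k)}.\label{rec}
\end{gather}
Here $Z$ is any $N\times N$ matrix and $k_q=q^{k-1}+q^{k-3}+\dots+q^{1-k}$. In $\Y(R)$ put
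$$
Y^{(k)}=\P^{(k)}X^{(k)},\qquad L^{\wedge k}(u)=\Tr_{R(2\dots k)}Y^{(k)} .
$$

\begin{proposition}
{\bf \cite{GS1}} For any skew-invertible Hecke or involutive symmetry and any $k\ge1$,
\be
(-1)^{k+1}k_q\,L^{\wedge k}(u)=\sum_{p=0}^{k-1}(-q)^p\,L(u_{k-1})L(u_{k-2})\dots L(u_p)\,e_p(u).
\label{chn}
\ee
\end{proposition}

\Proof First we show that
\be
Y^{(k)}=L_{\ov1}(u_{k-1})\dots L_{\ov k}(u_0)\,\P^{(k)} .
\label{rev}
\ee
By Lemma \ref{manin} the left hand side does not change when multiplied by $\P^{(k)}$ on the right. By the same
argument for columns, the right hand side does not change when multiplied by $\P^{(k)}$ on the left. It remains to note
that $\P^{(k)}L_{\ov1}(\cdot)\dots L_{\ov k}(\cdot)\P^{(k)}$ is symmetric in its $k$ arguments. This follows from
Lemma \ref{shift}, since $\P^{(k)}$ absorbs $\rho_i(u,v)$, $i<k$, on either side.

Put $U=R_1\dots R_k$ and $Y'=UY^{(k)}U^{-1}$. By (\ref{rev}), (\ref{rec}) and Lemma \ref{shift},
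$$
(k+1)_q\,Y^{(k+1)}=L_1(u_k)\,Y'\,(q^kI-k_qR_1)\,\P' .
$$
Apply $\Tr_{R(2\dots k+1)}$. The last factor $\P'$ can be dropped, because it commutes with $C_2\dots C_{k+1}$ and
$\P'Y'=Y'$. We have $Y'R_1=R_1(R_2\dots R_k)Y^{(k)}(R_2\dots R_k)^{-1}$, so repeated use of (\ref{tr}) gives
$$
\Tr_{R(2\dots k+1)}Y'=e_k(u)I,\qquad
\Tr_{R(2\dots k+1)}(Y'R_1)=\Tr_{R(2)}\big(R_1L_1^{\wedge k}(u)\big)=L^{\wedge k}(u).
$$
Consequently,
$$
(k+1)_q\,L^{\wedge(k+1)}(u)=L(u_k)\big(q^ke_k(u)I-k_q\,L^{\wedge k}(u)\big).
$$
As $L^{\wedge1}(u)=L(u_0)$, formula (\ref{chn}) follows by induction. \QED

The Newton identities are the $R$-traces of (\ref{chn}). If $R$ is of bi-rank $(m|0)$, the left hand side of
(\ref{chn}) vanishes at $k=m+1$. Cancelling the invertible factor $L(u_m)$, we get the Cayley-Hamilton identity
$$
\sum_{p=0}^{m}(-q)^p\,L(u_{m-1})\dots L(u_p)\,e_p(u)=0,
$$
in which the empty product at $p=m$ equals $I$.

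\begin{thebibliography}{CFRS}

\bibitem[CFRS]{CFRS} A.Chervov, G.Falqui, V.Rubtsov, A.Silantyev, {\em Algebraic properties of Manin matrices II:
$q$-analogues and integrable systems}, Adv. in Appl. Math. 60 (2014), 25--89.

\bibitem[G]{G} D.Gurevich, {\em Algebraic aspects of the quantum Yang-Baxter equation}, Algebra i Analiz 2:4 (1990),
119--148.

\bibitem[GPS]{GPS} D.Gurevich, P.Pyatov, P.Saponov, {\em Representation theory of (modified) Reflection Equation
Algebra of the $GL(m|n)$ type}, Algebra i Analiz 20 (2008), 70--133.

\bibitem[GS1]{GS1} D.Gurevich, P.Saponov, {\em Braided Yangians}, arXiv:1612.05929.

\bibitem[GS2]{GS2} D.Gurevich, P.Saponov, {\em Determinants in quantum matrix algebras and integrable systems},
Teoret. Mat. Fiz. 207:2 (2021), 261--276; arXiv:1906.07287.

\bibitem[GSS]{GSS} D.Gurevich, P.Saponov, A.Slinkin, {\em Bethe subalgebras in braided Yangians and Gaudin-type
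models}, arXiv:1810.03126.

\bibitem[IO]{IO} A.Isaev, O.Ogievetsky, {\em Half-quantum linear algebra}, arXiv:1303.3991.

\bibitem[IOP]{IOP} A.Isaev, O.Ogievetsky, P.Pyatov, {\em On quantum matrix algebras satisfying the
Cayley-Hamilton-Newton identities}, J. Phys. A 32 (1999), L115--L121.

\bibitem[KS]{KS} P.Kulish, E.Sklyanin, {\em Quantum spectral transform method. Recent developments}, Lecture Notes in
Phys. 151 (1982), 61--119.

\bibitem[Mo]{Mo} A.Molev, {\em Yangians and classical Lie algebras}, Math. Surveys and Monographs 143, AMS, 2007.

\bibitem[MNO]{MNO} A.Molev, M.Nazarov, G.Olshanski, {\em Yangians and classical Lie algebras}, Russian Math. Surveys
51 (1996), 205--282; arXiv:hep-th/9409025.

\bibitem[MTZ]{MTZ} A.Molev, V.Tolstoy, R.Zhang, {\em On irreducibility of tensor products of evaluation modules for
the quantum affine algebra}, arXiv:math/0309468.

\bibitem[O]{O} O.Ogievetsky, {\em Uses of quantum spaces}, Contemp. Math. 294 (2002), 161--232.

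\end{thebibliography}

\end{document}
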